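\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\Lr}{\mathcal L_\rho}
\newcommand{\Li}{\mathcal L_i}
\renewcommand{\Im}{\operatorname{Im}}

\title[Asymptotic zeros of Poincar\'e series: a short proof]
{A short proof of Kimmel's theorems\\ on the zeros of Poincar\'e series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kimmel showed that for $m\sim\alpha k$ the Poincar\'e series $P_{k,m}$ has a
positive proportion of its zeros on the line $\frac12+it$, and also on the
imaginary axis if $\alpha>\frac{\log 2}{2\pi}$, and that for
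$\alpha<\frac1{4\pi}$ its non-real zeros gather along an explicit curve.
We deduce all three results, with the same constants, from one short lemma.
The proof needs no contour integrals, no estimates for $P_{k,m}'$, and no
earlier result on zeros of Poincar\'e series.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Zeros of modular forms}
Write $z=x+iy$ for a point of the upper half-plane $\HH$, let
$\rho=e^{\pi i/3}$, and put
\[
\cA=\{e^{i\theta}:\tfrac\pi3\le\theta\le\tfrac\pi2\},\quad
\Lr=\{\tfrac12+it:t\ge\tfrac{\sqrt3}2\},\quad
\Li=\{it:t\ge1\}.
\]
These segments lie in the fundamental domain
\[
\cF=\cA\cup\{z\in\HH:|z|>1,\ -\tfrac12<x\le\tfrac12\}
\]
of $\mathrm{SL}(2,\ZZ)$. The orders of vanishing of a modular form
$f\not\equiv0$ of weight $k$ obey the valence formula
\begin{equation}\label{eq-valence}
v_\infty(f)+\tfrac12v_i(f)+\tfrac13v_\rho(f)
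+\sum_{z\in\cF\setminus\{i,\rho\}}v_z(f)=\frac k{12}.
\end{equation}
As in Ghosh and Sarnak \cite{GS}, a zero on $\cA\cup\Lr\cup\Li$ is called
\emph{real}.

The position of the zeros depends strongly on the family of forms. For Hecke
cusp forms they equidistribute as $k\to\infty$, by work of Rudnick \cite{Ru}
and of Holowinsky and Soundararajan \cite{HS}. For Eisenstein series they all
lie on $\cA$, as F.~K.~C.~Rankin and Swinnerton-Dyer \cite{RSD} showed by
counting sign changes.

\subsection{Main results}
For even $k\ge4$ and an integer $m\ge1$, consider the Poincar\'e series
\[
P_{k,m}(z)=\frac12\sum_{\gcd(c,d)=1}
\frac{e^{2\pi i m\gamma_{c,d}z}}{(cz+d)^k},
\]
where $\gamma_{c,d}\in\mathrm{SL}(2,\ZZ)$ has bottom row $(c,d)$.
R.~A.~Rankin \cite{Ra} found $\frac k{12}-m+O(1)$ of its zeros on $\cA$.
Kimmel \cite{Ki} studied the range
\[
k\to\infty,\qquad m=\alpha k+o(k),\qquad \alpha>0\text{ fixed},
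\]
which we assume throughout. We give a simpler proof of the three main theorems
of that paper, including the explicit constants. For $t>\frac{\sqrt3}2$ let
\[
F(t)=\frac{(t^2+\frac14)\log(t^2+\frac14)}{4\pi t\,(t^2-\frac34)},\qquad
\vartheta(t)=\frac{\pi\alpha}{t^2+\frac14}+\arctan 2t .
\]
We shall see that $F$ decreases from $\frac1{2\pi\sqrt3}$ to $0$. In the
statements below, zeros may be counted with or without multiplicity.

\begin{theorem}[Kimmel]\label{thm-lrho}
For every $\alpha>0$ there is $P_\rho(\alpha)>0$ such that $P_{k,m}$ has at
least $P_\rho(\alpha)\frac k{12}+o(k)$ zeros on $\Lr$. For
$\alpha\le\frac{\sqrt3\log3}{4\pi}$ one can take
\begin{equation}\label{eq-Prho}
P_\rho(\alpha)=
\begin{cases}
12\left(\frac12-\frac1\pi\vartheta(F^{-1}(\alpha))\right),
 &\alpha<\frac1{2\pi\sqrt3},\\[3pt]
12\left(\frac56+\alpha-\frac2\pi\vartheta(t_{\min})\right),
 &\alpha\ge\frac1{2\pi\sqrt3},
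\end{cases}
\end{equation}
where $t_{\min}=2\pi\alpha+\sqrt{4\pi^2\alpha^2-1/4}$.
\end{theorem}

\begin{theorem}[Kimmel]\label{thm-li}
For every $\alpha>\frac{\log2}{2\pi}$ there is $P_i(\alpha)>0$ such that
$P_{k,m}$ has at least $P_i(\alpha)\frac k{12}+o(k)$ zeros on $\Li$.
\end{theorem}

\begin{theorem}[Kimmel]\label{thm-nonreal}
Let $0<\alpha<\frac1{4\pi}$ and $\varepsilon>0$, and set
\[
\Gamma_\alpha=\Big\{z\in\cF:|z|>1,\ 2\pi\alpha y=\frac{\log|z|}{1-|z|^{-2}}\Big\},
\qquad C(\alpha)=\alpha-\frac{P_\rho(\alpha)}{12}.
\]
Then $C(\alpha)>0$, and $P_{k,m}$ has $C(\alpha)k+o(k)$ non-real zeros in $\cF$
within distance $\varepsilon$ of $\Gamma_\alpha$. It has
$(\frac1{12}-\alpha)k+o(k)$ zeros on $\cA$, $P_\rho(\alpha)\frac k{12}+o(k)$
zeros on $\Lr$, and only $o(k)$ other zeros in $\cF$.
\end{theorem}

The only earlier proofs known to us are those of \cite{Ki}. There the real
zeros come from sign changes and the non-real zeros from the argument principle.
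The latter step requires asymptotics for $P_{k,m}'$, a four-sided contour
depending on $k$ which crosses $\Gamma_\alpha$ along curves where two terms of
the series are in phase, and estimates for the integrals over its sides.
Rankin's theorem is then needed to complete the count.

We replace these steps by an exact factorization. Near an arc on which two terms
of the series tie for the largest size, we add half of the remainder to each of
them and take the $k$-th root of the quotient. This gives
\[
P_{k,m}=(\text{a zero-free function})\cdot(1+e^{kH_k}),
\]
where the holomorphic functions $H_k$ converge to a nonconstant limit. Every odd
multiple of $\pi i/k$ in the image of $H_k$ yields a zero, and different
multiples yield different zeros. So we count values of $H_k$, and never have to
enclose or separate the zeros themselves. The same lemma applies on $\Lr$,
$\Li$, $\Gamma_\alpha$ and $\cA$, and it makes the positivity of each proportion
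automatic. The only theorems we quote are \eqref{eq-valence} and Hurwitz's
theorem: a uniform limit of zero-free holomorphic functions on a domain is
zero-free or identically zero.

Several ingredients are borrowed. From \cite{Ki} we keep the comparison of terms
by their exponential rates, the unimodal function of $\Im\gamma_{c,d}z$ used
there on $\Li$, the choice of the dominant pairs, and the idea of finishing with
the total number of zeros. Part (b) of Lemma~\ref{lem-main} is the argument of
\cite{RSD} in another form. The principle that zeros gather where two
exponential terms tie is classical; see Beraha, Kahane and Weiss \cite{BKW} and
Sokal \cite{So}. Biskup et al.\ \cite{BBCKK} obtain densities, and the effect of
a symmetry, under additional hypotheses on derivatives. Extracting a $k$-th root
is a familiar step in the study of Szeg\H{o} curves, as in \cite{BM}.

\section{Notations and preliminaries}

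\subsection{Notations}
Write $P=P_{k,m}$. An \emph{index} is a coprime pair $p=(c,d)$ taken up to sign,
and is represented with $c>0$ or as $(0,1)$. We fix the matrices $\gamma_p$,
with $\gamma_{0,1}z=z$ and $\gamma_{1,d}z=-1/(z+d)$. Logarithms are principal.
Put
\[
h_p(z)=2\pi i\alpha\gamma_pz-\log(cz+d),\qquad r_p=|e^{h_p}|\le|cz+d|^{-1}.
\]
These functions do not depend on $k$, and
\begin{equation}\label{eq-sigma}
P=\sum_p\sigma_p,\qquad
\sigma_p=\frac{e^{2\pi im\gamma_pz}}{(cz+d)^k}
=\exp\big(kh_p+2\pi i(m-\alpha k)\gamma_pz\big).
\end{equation}
The rational function $h_p'$ has exactly one pole, at $-d/c$, or none if $c=0$.
Hence $h_p-h_q$ is nonconstant for $p\ne q$. Each $\Im h_p$ is bounded on $\cF$.

We say that two indices $p\neq q$ \emph{dominate} at $z$ if
$r_p(z)=r_q(z)>r_n(z)$ for every other index $n$. This can be read off from the
\emph{heights} $w_p=\Im\gamma_pz=y/|cz+d|^2$, because
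\[
y\,r_p^2=\phi(w_p),\qquad\text{where}\quad
\phi(w)=we^{-w/w_*},\quad w_*=\frac1{4\pi\alpha}.
\]
The function $\phi$ increases strictly up to $w_*$ and decreases strictly
afterwards.

A set is \emph{symmetric} for $p,q$ if at each of its points, and for each $k$,
there is a number $u\ne0$ such that $uP$ is real and
$u\sigma_q=\overline{u\sigma_p}$. From the definitions,
$\overline{\sigma_{c,d}(z)}=\sigma_{c,-d}(-\bar z)$, and so
$\overline{P(z)}=P(-\bar z)$. On $\Lr$, $\Li$ and $\cA$ the point $-\bar z$
equals $z-1$, $z$ and $-1/z$ respectively. By the modularity of $P$, it follows
that
\begin{itemize}
\item $\Lr$ is symmetric for $(1,0),(1,-1)$, with $u=1$;
\item $\Li$ is symmetric for $(1,1),(1,-1)$, with $u=1$;
\item $\cA$ is symmetric for $(0,1),(1,0)$, with $u=z^{k/2}$.
\end{itemize}

\subsection{Main lemma}
An \emph{arc} is a continuous injective image of a nondegenerate interval, not
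necessarily compact. Suppose that $p,q$ dominate at every point of an arc
$\cC\subset\cF$. Then $h=h_p-h_q$ maps $\cC$ onto a bounded interval in $i\RR$,
whose length we denote by $2\pi\ell(\cC)$. A nonconstant holomorphic function
cannot be constant on an arc, so
\[
\ell(\cC)>0 .
\]

\begin{lemma}\label{lem-main}
In this situation $P\not\equiv0$ for large $k$, and $P$ has at least
$\ell(\cC)k+o(k)$ distinct zeros
\begin{enumerate}
\item[(a)] in any fixed open set $V\supset\cC$;
\item[(b)] on $\cC$ itself, if $\cC$ is symmetric for $p,q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Exhausting $\cC$ by compact subarcs, we may assume that it is compact. Let
$r=\min(r_p,r_q)$. Since $r_{c,d}\le|cz+d|^{-1}$, all but finitely many $r_n$
are less than $r/2$ on a compact neighborhood of $\cC$. By continuity, we may
therefore take $V$ to be a domain with compact closure in $\HH$ on which
$r_n\le\delta r$ for all $n\ne p,q$, with a fixed $\delta<1$. As
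$w_n\le\max(y,1/y)$, formula \eqref{eq-sigma} gives $|\sigma_n|=r_n^ke^{o(k)}$
uniformly in $n$ and on $V$. Thus the remainder $E=P-\sigma_p-\sigma_q$
satisfies, uniformly on $V$,
\[
|E|\le e^{o(k)}(\delta r)^{k-4}\sum_{(c,d)}|cz+d|^{-4}
=o\big(\min(|\sigma_p|,|\sigma_q|)\big).
\]

Put $S_p=\sigma_p+E/2$ and $S_q=\sigma_q+E/2$. Then $S_p/\sigma_p$ and
$S_q/\sigma_q$ tend to $1$ uniformly on $V$. So the function
\[
H_k=h+2\pi i\Big(\frac mk-\alpha\Big)(\gamma_pz-\gamma_qz)
+\frac1k\log\frac{S_p/\sigma_p}{S_q/\sigma_q}
\]
is holomorphic on $V$ for large $k$, and $H_k\to h$ uniformly. By
\eqref{eq-sigma} we have $e^{kH_k}=S_p/S_q$, that is,
\[
P=S_q\,(1+e^{kH_k}).
\]
For large $k$, $S_q$ has no zeros and $H_k$ is nonconstant, so $P\not\equiv0$.
Moreover, $P$ vanishes wherever $H_k$ takes a value in
$\frac{\pi i}k(2\ZZ+1)$. These values are spaced $2\pi/k$ apart. It is therefore
enough to show that $H_k(V)$ in case (a), or $H_k(\cC)$ in case (b), contains an
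interval of $i\RR$ of length $2\pi\ell(\cC)+o(1)$.

(a) We claim that $H_k(V)\supset h(\cC)$ for large $k$. Otherwise, along a
subsequence, there are points $z_k\to z_0$ in $\cC$ such that $H_k-h(z_k)$ has
no zero in $V$. The limit $h-h(z_0)$ is nonconstant and vanishes at $z_0$,
contrary to Hurwitz's theorem.

(b) On $\cC$ the number $uE$ is real, so $uS_p$ and $uS_q$ are conjugate and
$|e^{kH_k}|=1$. Hence $H_k(\cC)$ is an interval in $i\RR$, and its length tends
to that of $h(\cC)$.
\end{proof}

\section{Zeros on \texorpdfstring{$\Lr$}{the line 1/2+it}}\label{sec-lrho}

\subsection{Sketch of proof}
High on $\Lr$, the height of $(0,1)$ is far above $w_*$ and all other heights
are below $w_*$. The two largest of the latter are equal, so their indices
dominate. This already gives a positive proportion. For the constants we find
how far down the dominance persists.

\subsection{Proof of Theorem \ref{thm-lrho}}
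Let $z=\frac12+it$ with $t>\frac{\sqrt3}2$, and put
\[
w_0=t\quad>\quad w_1=\frac t{t^2+\frac14}\quad>\quad w_2=\frac t{t^2+\frac94}.
\]
The index $(0,1)$ has height $w_0$, and $(1,0),(1,-1)$ have height $w_1$. All
other heights are at most $w_2$; for $c\ge2$ use
$|cz+d|^2\ge4t^2>t^2+\frac94$. Hence $(1,0),(1,-1)$ dominate as soon as
\begin{equation}\label{eq-dom}
\phi(w_0)<\phi(w_1)\qquad\text{and}\qquad\phi(w_2)<\phi(w_1),
\end{equation}
since the second inequality forces $w_2<w_*$. Both hold for large $t$: the first
because $\phi(w_0)$ decays exponentially while $\phi(w_1)\sim1/t$, the second
because $w_2<w_1<w_*$. Lemma~\ref{lem-main}(b) now gives the first assertion of
the theorem.

We turn to \eqref{eq-Prho}, so let $\alpha\le\frac{\sqrt3\log3}{4\pi}$. For
$w>w'$, the difference $\phi(w)-\phi(w')$ has the sign of $w_*-L(w,w')$, where
\[
L(w,w')=\frac{w-w'}{\log w-\log w'}=\sqrt{ww'}\;\frac{\sinh v}v,\qquad
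v=\frac12\log\frac w{w'},
\]
is the logarithmic mean. Thus \eqref{eq-dom} says that
$L(w_1,w_2)<w_*<L(w_0,w_1)$. The mean $L$ is strictly increasing in both the
product $ww'$ and the ratio $w/w'$. For $t>\frac{\sqrt3}2$,
\begin{align*}
w_0w_1&=\frac{t^2}{t^2+\frac14}
 &&\text{and}& \frac{w_0}{w_1}&=t^2+\frac14 &&\text{increase},\\
w_1w_2&=\frac1{t^2+\frac52+\frac9{16}t^{-2}}
 &&\text{and}& \frac{w_1}{w_2}&=1+\frac2{t^2+\frac14} &&\text{decrease}.
\end{align*}
So $L(w_1,w_2)$ stays below its initial value $\frac1{\sqrt3\log3}\le w_*$,
while $L(w_0,w_1)=\frac1{4\pi F(t)}$ increases from $\frac{\sqrt3}2$ to
$\infty$. We conclude that $(1,0),(1,-1)$ dominate on the ray
\[
\cR=\{\tfrac12+it:t>\tau\},\qquad
\tau=\begin{cases}
F^{-1}(\alpha),&\alpha<\frac1{2\pi\sqrt3},\\
\frac{\sqrt3}2,&\alpha\ge\frac1{2\pi\sqrt3}.
\end{cases}
\]

On this ray $\Im(h_{1,-1}-h_{1,0})=2\vartheta(t)-\pi$. The derivative
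$\vartheta'(t)$ has the sign of $t+\frac1{4t}-4\pi\alpha$, and $t+\frac1{4t}$
increases from $\frac2{\sqrt3}$. If $\alpha<\frac1{2\pi\sqrt3}$, then
$\vartheta$ increases to $\frac\pi2$, so
$\ell(\cR)=\frac12-\frac1\pi\vartheta(\tau)$. Otherwise $\vartheta$ falls from
$\pi\alpha+\frac\pi3$ to $\vartheta(t_{\min})$ and then rises to $\frac\pi2$. In
that case we delete the point $t=t_{\min}$, and the values of $\ell$ on the one
or two remaining pieces add up to
$\frac56+\alpha-\frac2\pi\vartheta(t_{\min})$. In both cases
Lemma~\ref{lem-main}(b) gives \eqref{eq-Prho}. \qed

\section{Zeros on \texorpdfstring{$\Li$}{the imaginary axis}}

\subsection{Sketch of proof}
The hypothesis on $\alpha$ says that $r_{1,\pm1}>r_{1,0}$ at $z=i$. We move up
the axis, and find that $(1,\pm1)$ dominate just before $(1,0)$ catches up with
them.

\subsection{Proof of Theorem \ref{thm-li}}
Let $z=it$ with $t\ge1$. The largest heights are
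\[
w_{0,1}=t\quad\ge\quad w_{1,0}=\frac1t\quad>\quad w_{1,\pm1}=\frac t{t^2+1},
\]
and all the others are strictly smaller. Hence $(1,1),(1,-1)$ dominate as soon
as
\begin{equation}\label{eq-domi}
w_{1,1}<w_*\qquad\text{and}\qquad\phi(w_{1,0})<\phi(w_{1,1}),
\end{equation}
since the second inequality forces $w_{1,0}>w_*$. At $t=1$ that inequality reads
$2<e^{2\pi\alpha}$, which is our hypothesis. It fails for large $t$. Let $t_1>1$
be the least $t$ with $\phi(w_{1,0})=\phi(w_{1,1})$. At $t_1$ we must have
$w_{1,1}<w_*<w_{1,0}$. So \eqref{eq-domi} holds on an interval ending at $t_1$,
and Lemma~\ref{lem-main}(b) applies. \qed

\section{Non-real zeros}

\subsection{Sketch of proof}
We apply the lemma on $\cA$, on $\Gamma_\alpha$ and on $\cR$. The resulting
lower bounds add up to $\frac k{12}+o(k)$, so the valence formula makes each of
them sharp.

\subsection{Proof of Theorem \ref{thm-nonreal}}
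Now $w_*>1$. Let $z\in\cF$ with $|x|<\frac12$. Every index other than $(0,1)$
and $(1,0)$ has $|cz+d|>|z|$, so that $w_{c,d}<w_{1,0}\le1<w_*$ and
$r_{c,d}<r_{1,0}$. Thus $(0,1),(1,0)$ dominate at $z$ whenever
$\phi(y)=\phi(y/|z|^2)$, that is, whenever $z\in\cA\cup\Gamma_\alpha$.

For $z=e^{v+i\theta}$ the equation of $\Gamma_\alpha$ is
\[
\frac{\sinh v}v=\frac{w_*}{\sin\theta}.
\]
Since $w_*>1$, it has a unique solution $v>0$, which increases continuously as
$\theta$ decreases from $\frac\pi2$ to $0$. Meanwhile $x=e^v\cos\theta$
increases from $0$ to $\infty$. Hence the two sets
$\Gamma^\pm=\Gamma_\alpha\cap\{0<\pm x<\frac12\}$ are arcs. They run from the
imaginary axis to $\pm\frac12+i\tau$, where $\tau=F^{-1}(\alpha)$ as in
Section~\ref{sec-lrho}.

Let $\cA^\circ=\cA\setminus\{i,\rho\}$. The function
\[
\Im(h_{0,1}-h_{1,0})-\frac\pi2=2\pi\alpha x\,(1+|z|^{-2})+\arg z-\frac\pi2
\]
is odd in $x$, so it vanishes on the imaginary axis. It equals
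$2\pi\alpha-\frac\pi6$ at $\rho$, and
$\pi\alpha+\vartheta(\tau)-\frac\pi2=\pi C(\alpha)$ at $\frac12+i\tau$. These
endpoint values, together with Section~\ref{sec-lrho}, give
\begin{equation}\label{eq-three}
\ell(\cA^\circ)\ge\frac1{12}-\alpha,\qquad
\ell(\Gamma^+)+\ell(\Gamma^-)\ge C(\alpha),\qquad
\ell(\cR)=\frac{P_\rho(\alpha)}{12}.
\end{equation}
The right-hand sides add up to $\frac1{12}$.

Apply Lemma~\ref{lem-main}(b) to $\cA^\circ$ and $\cR$, and
Lemma~\ref{lem-main}(a) to $\Gamma^\pm$ with
\[
V^\pm=\{z\in\HH:0<\pm x<\tfrac12,\ |z|>1,\
\operatorname{dist}(z,\Gamma_\alpha)<\varepsilon\}.
\]
The zeros in $V^\pm$ are non-real. The four sets $\cA^\circ,\cR,V^+,V^-$ are
disjoint subsets of $\cF\setminus\{i,\rho\}$, so by \eqref{eq-valence} they
contain at most $\frac k{12}$ zeros in total. Therefore equality holds
throughout \eqref{eq-three}, and in particular
$C(\alpha)=\ell(\Gamma^+)+\ell(\Gamma^-)>0$. The distinct zeros supplied by the
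lemma contribute $\frac k{12}+o(k)$ to \eqref{eq-valence}. This leaves only
$o(k)$ for all further zeros and multiplicities, and every count in the theorem
follows. \qed

\end{document}
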